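\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corr}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left(#1\right)}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\BPTIME}{\mathsf{BPTIME}}
\newcommand{\NP}{\mathsf{NP}}

\begin{document}

\title{Pandora's Box with Unreliable Order Constraints\\ and the Canadian Traveller Problem}
\author{Claude}
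\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Pandora's Box Problem with order constraints, a box becomes available only after one of its predecessors has been opened. Boodaghians, Fusco, Lazos and Leonardi solved this problem on trees, and proved that a $0.9997$-approximation is NP-hard on DAGs. We study search on DAGs when opening a box may \emph{fail} to unlock its successors.

We prove that every constant-factor approximation is then PSPACE-hard, and that no factor $2^{\log^{1-\varepsilon}n}$ is achievable in quasi-polynomial time unless PSPACE has randomized quasi-polynomial algorithms. The same bounds hold for the stochastic Canadian Traveller Problem on undirected graphs with independent edges. Its exact solution was known to be PSPACE-complete, but to our knowledge no constant-factor approximation had been ruled out since Papadimitriou and Yannakakis posed the problem in 1991.

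We complement this by determining the approximability at every constant depth $d$, up to a universal constant. A polynomial-time strategy achieves the factor $1/(2d)$, with an arbitrarily small additive loss, and the factor $20/d$ is NP-hard.
\end{abstract}

\section{Introduction}

Weitzman's Pandora's Box Problem~\cite{weitzman} is the basic model of search with costly inspection. Each box has an opening cost and a random reward of known distribution. A strategy $\pi$ adaptively opens a set $S(\pi)$ of boxes, and its utility is
\[
\textstyle \max_{v\in S(\pi)}X_v-\sum_{v\in S(\pi)}c_v .
\]
Boodaghians, Fusco, Lazos and Leonardi~\cite{bfll} added \emph{order constraints}, in order to describe research programs in which one step gives access to the next. They showed that a threshold rule is optimal when the constraints form a tree. For directed acyclic graphs (DAGs) they proved a small constant hardness, and they left the approximability of more general constraints open.

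In a research program, the uncertainty is rarely confined to the rewards. An experiment may fail, and then the steps that depend on it remain out of reach. We therefore give each box one more random bit, which says whether it \emph{works}. Only a working box unlocks its successors. On a tree this is still a branching bandit, and an index rule is optimal~\cite{weiss,keller}. On a DAG, different lines of work can depend on the same uncertain step, and the searcher must take this overlap into account.

The same difficulty appears in a classical problem of planning under uncertainty. In the \emph{Canadian Traveller Problem} (CTP) of Papadimitriou and Yannakakis~\cite{py}, each road of a known map is blocked independently with a known probability. A traveller sees whether a road is blocked only on reaching one of its ends, and wants to minimize the expected distance walked to a destination. Computing the optimum is PSPACE-complete~\cite{fried}. This leaves open whether there are efficient strategies that are provably \emph{close} to optimal. We show that, under standard assumptions, there are none, for either problem.

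\subsection{Overview of Results and Methods}

The utility of a search is a difference of two terms, and an entry fee can shift it arbitrarily. We therefore use the notion of approximation of~\cite{bfll}, which discounts only the reward.

\begin{definition}[Approximate Strategies]\label{def:appx}
A strategy is \emph{$C$-approximate} if, for every strategy $\pi$, its expected utility is at least
\[
\textstyle C\cdot\E{\max_{v\in S(\pi)}X_v}-\E{\sum_{v\in S(\pi)}c_v}.
\]
\end{definition}

Algorithms may be randomized. Their running time includes preprocessing and all decisions made during the search.

\subsubsection{Hardness on General Constraints.}

\begin{thm}\label{thm:pandora}
Consider the Pandora's Box Problem with unreliable order constraints on $n$ boxes. No algorithm is $(1/\alpha)$-approximate
\begin{enumerate}
\item[(i)] in polynomial time, for any constant $\alpha$, unless $\PSPACE=\BPP$;
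\item[(ii)] in quasi-polynomial time, for $\alpha=2^{(\log n)^{1-\varepsilon}}$ and any constant $\varepsilon>0$, unless $\PSPACE\subseteq\BPTIME(2^{\operatorname{polylog} m})$;
\item[(iii)] in quasi-polynomial time, for $\alpha=n^{o(1/\log\log n)}$, unless $\PSPACE\subseteq\BPTIME(2^{m^\theta})$ for every $\theta>0$.
\end{enumerate}
This holds even if only boxes of cost zero can fail, and only one box has a non-zero reward.
\end{thm}

Failures are essential for (ii) and (iii). Without them, the adaptivity gap of~\cite{bfll} reduces the problem to maximizing a submodular function over arborescences of bounded cost, which has a logarithmic approximation in quasi-polynomial time~\cite{ghuge}.

The reason for the difference is that failures allow an entire search problem to be used as a single box. We replace a box by a network that has to be searched until its exit is found. For this to multiply hardness gaps, the inner network must not offer a cheap gamble, that is, a small chance of finding the exit at a disproportionately small cost. We therefore keep track of two different quantities. In a positive instance we bound the expected cost of finding the exit \emph{with certainty}. In a negative instance we bound the cost \emph{per unit of success probability}, over all strategies, including those that give up early. Both bounds multiply under substitution. It then suffices to produce a constant gap between them, and we do so starting from stochastic satisfiability.

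\subsubsection{The Canadian Traveller Problem.}
The objective of the CTP is nonnegative, so approximation has its usual meaning.

\begin{thm}\label{thm:ctp}
For every constant $\alpha$, it is PSPACE-hard to approximate within a factor $\alpha$ the optimal expected length in the CTP on undirected graphs with independent edges. Moreover, statements (i)--(iii) of Theorem~\ref{thm:pandora} hold for algorithms whose expected length is at most $\alpha$ times the optimum, where $n$ is the number of vertices.
\end{thm}

The ratio $O(n)$ is easy to achieve: explore depth-first all open roads shorter than a threshold, and double the threshold until the destination is found. So the lower bound in (iii) is not far from the polynomial range in which the answer must lie. The additional ingredient in the proof is a one-way street made of undirected random edges. It is cheap to cross in one direction and, until it has been crossed, prohibitively expensive to discover from the other.

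\subsubsection{Approximation at Bounded Depth.}
The \emph{depth} of a DAG is the largest number of boxes on a directed path. The instances above are deep, and this is necessary.

\begin{thm}\label{thm:depth}
Consider instances of depth $d$ and size $L$, with rewards scaled to $[0,1]$.
\begin{enumerate}
\item[(a)] For every $\varepsilon\in(0,1)$, there is an algorithm with running time $(L/\varepsilon)^{O(d)}$ that is $1/(2d)$-approximate up to an additive loss of $\varepsilon$.
\item[(b)] For every constant $d\ge20$, no polynomial-time algorithm is $(20/d)$-approximate unless $\NP\subseteq\BPP$, even with a sufficiently small constant additive loss.
\end{enumerate}
\end{thm}

Part (a) applies in particular to the original model of~\cite{bfll}. The algorithm decides whether to open a box by simulating its own future behaviour. It demands a slightly better return from each successive level, so that the losses of the levels add up rather than multiply.

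\subsection{Related Work}

The closest work on search is~\cite{bfll}, from which we take the model without failures and the benchmark. Index rules for tree-structured search go back to the branching bandits of Weiss~\cite{weiss} and Keller and Oldale~\cite{keller}; see Zhang~\cite{zhang} for a recent treatment. When the alternatives are independent Markov decision processes, Bowers, Lindgren and Waggoner~\cite{blw} and Chawla, Christou and Dang~\cite{ccd} obtain constant approximations. In all of these models, distinct lines of search never merge.

Papadimitriou and Yannakakis~\cite{py} showed that the stochastic CTP is \#P-hard and lies in PSPACE. Fried, Shimony, Benbassat and Wenner~\cite{fried} proved PSPACE-completeness. Exact algorithms exist for special cases~\cite{nikolova}, and there are good heuristics~\cite{eyerich}. Lim, Hsu and Lee~\cite{lim} give a polylogarithmic guarantee when the possible maps are listed explicitly, which does not cover independent edges. We know of no earlier constant-factor inapproximability result for independent edges.

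Search on reliable DAGs is related to Directed Steiner Tree, which has polylogarithmic approximations in quasi-polynomial time~\cite{charikar,gll,ghuge}. Our algorithm is a stochastic relative of the recursive greedy algorithms of~\cite{charikar,chekuri}, and it is analysed with simulation arguments like those used for adaptivity gaps~\cite{gns}. Our lower bound at constant depth follows the idea of Halperin and Krauthgamer~\cite{hk} of nesting covering problems.

Amplifying a gap by substituting a graph into itself is a classical idea; see Karger, Motwani and Ramkumar~\cite{kmr} for longest paths. The cost per unit of success probability is a Gittins index, in the form studied by Dumitriu, Tetali and Winkler~\cite{dtw}. Our source of PSPACE-hardness is the theorem of Condon, Feigenbaum, Lund and Shor~\cite{cfls}, which Papadimitriou, Pollner, Saberi and Wajc~\cite{ppsw} previously used for online matching.

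\section{Model and Preliminaries}

\paragraph{The Pandora's Box Problem with unreliable order constraints.}
We are given a DAG whose $n$ vertices are boxes. Box $v$ has a cost $c_v\ge0$ and a random \emph{outcome}, which consists of a reward $X_v\ge0$ and a bit saying whether $v$ \emph{works}. Outcomes of different boxes are independent, with explicitly given finite distributions. Opening a box reveals its outcome. A box may be opened if it is a source, or if it has an in-neighbour that has been opened and works. A strategy may stop at any time. A box is \emph{reliable} if it always works. When all boxes are reliable, we recover the DAG model of~\cite{bfll}.

\paragraph{Networks.}
Our hard instances have a special form. A \emph{network} is a DAG of boxes without rewards, with a unique source $s$, the \emph{root}, and a distinguished sink $t$, the \emph{target}. We require that every box of positive cost is reliable, and that some $s$--$t$ path consists of reliable boxes. A strategy \emph{succeeds} if it opens $t$, at which point it stops.

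A strategy is \emph{depth-first} if each box it opens after the root can be given a \emph{parent}, a working in-neighbour, which is either the previously opened box or an ancestor of that box in the resulting tree.

\begin{definition}[Easy and Hard Networks]\label{def:easy}
A network is \emph{$a$-easy} if some depth-first strategy succeeds with probability $1$ at expected cost at most $a$. It is \emph{$b$-hard} if every strategy satisfies
$\E{\cost}\ge b\cdot\Prob{\text{success}}$.
\end{definition}

\paragraph{The Canadian Traveller Problem.}
We are given an undirected graph with nonnegative edge lengths, a start and a destination. Each edge is open independently with a given probability, and its state never changes. Some path from the start to the destination is always open. At each vertex it visits, the traveller sees the states of the incident edges. It moves along open edges, and pays the length of an edge every time it crosses it.

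\paragraph{Preliminaries.}
We use two observations repeatedly. First, a randomized strategy is a mixture of deterministic ones, so an inequality that is linear in expectations need only be checked for deterministic strategies. Second, outcomes are independent, so a strategy can replace the outcomes of some boxes by samples of its own without changing the distribution of its behaviour. We say that these outcomes are drawn \emph{privately}.

\paragraph{Notation.}
We write $c(S)=\sum_{v\in S}c_v$, $X(S)=\max_{v\in S}X_v$ with $X(\emptyset)=0$, and $(x)_+=\max\{x,0\}$.

\section{Approximate Search at Bounded Depth}\label{sec:alg}

In this section we prove Theorem~\ref{thm:depth}(a). Let $\hgt(v)\in\{1,\dots,d\}$ be the largest number of boxes on a path starting at $v$, and put
\[
\beta=2d,\qquad \mu_v=\hgt(v)/\beta\le\tfrac12,\qquad \eta=\frac{\varepsilon}{2n(n+2)} .
\]
A \emph{state} is a pair $(A,y)$, where $A$ is the set of opened boxes and $y$ is the best reward seen. The strategy is Algorithm~\ref{alg:main}. In it, $G(v,A,y)$ is the expected increase of $y$ during $\textsc{Run}(v)$ started in state $(A,y)$, and $K(v,A,y)$ is the expected cost of that call. These quantities are well defined by induction on the height.

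\begin{algorithm}
\caption{Nested search}\label{alg:main}
\textsc{Run}$(v)$: open $v$; if it works, call \textsc{Try}$(w)$ for each out-neighbour $w$ in turn.\\[2pt]
\textsc{Try}$(v)$: if $v\notin A$, $c_v\le1$, and the estimate of $\mu_vG(v,A,y)-K(v,A,y)$ is nonnegative, call \textsc{Run}$(v)$.\\[2pt]
\textsc{Main}: call \textsc{Try}$(v)$ for each source $v$ in turn, and stop.
\end{algorithm}

Before starting, we draw for each height $j$ a set $\Omega_j$ of $N$ independent vectors of outcomes. The estimate for a box $v$ of height $j$ is the empirical average obtained by simulating $\textsc{Run}(v)$ on each vector of $\Omega_j$. The procedure being simulated depends only on $\Omega_1,\dots,\Omega_{j-1}$, and the averaged quantity lies in $[-n,1]$. There are $2^{O(L)}$ triples $(v,A,y)$. By Hoeffding's inequality and a union bound, some $N=\operatorname{poly}(L/\varepsilon)$ makes \emph{all} estimates accurate to within $\eta$, except with probability $\varepsilon/(2n+2)$.

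The utility is always at least $-n$ and the benchmark is at most $1$, so inaccurate samples lose at most $\varepsilon/2$. From now on we fix accurate samples, which makes the strategy deterministic. Each call to \textsc{Try} makes at most $(N+1)n$ direct calls at smaller heights, so the running time is $(L/\varepsilon)^{O(d)}$.

We say that $\textsc{Try}(v)$ \emph{rejects} if $v$ is unopened and the call does not open it. Define the perturbed costs $\tilde c_v=c_v+(n+1)\eta$.

\begin{claim}\label{cl:slack}
If $c_v\le1$ and $\textsc{Try}(v)$ rejects in state $(A,y)$, then $G(v,A,y)\le\beta\tilde c_v$.
\end{claim}
\begin{proof}
In any state, the expected cost of $\textsc{Try}(w)$ is at most $\mu_w$ times the expected increase of $y$ during that call, plus $\eta$. The call $\textsc{Run}(v)$ makes at most $n$ direct calls to \textsc{Try}, each with $\mu_w\le\mu_v-1/\beta$, and their increases sum to at most the total increase. Hence $K\le c_v+(\mu_v-1/\beta)G+n\eta$. Rejection gives $K\ge\mu_vG-\eta$. Comparing the two proves the claim.
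\end{proof}

We next show that a rejected box is of little use to \emph{any} strategy. A \emph{search from $Z$ avoiding $A$} is a strategy that opens only boxes outside $A$, each of which either lies in $Z$ or has a working in-neighbour that this same strategy has opened.

\begin{definition}[Exhausted Boxes]
A box $v\notin A$ is \emph{exhausted} in state $(A,y)$ if every search $\pi$ from $\{v\}$ avoiding $A$ satisfies
$\E{(X(S(\pi))-y)_+}\le\beta\,\E{\tilde c(S(\pi))}$.
\end{definition}

An exhausted box remains exhausted as $A$ and $y$ grow, for as long as it is unopened.

\begin{claim}\label{cl:compare}
Let a procedure start in state $(A,y)$ and end in a random state $(A',y')$. Suppose that every box outside $A'$ that lies in $Z$, or is an out-neighbour of a working box of $A'\setminus A$, is exhausted in $(A',y')$. Then every search $\pi$ from $Z$ avoiding $A$, run on the same outcomes, satisfies
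\[
\E{(X(S(\pi))-y)_+}\le\E{y'-y}+\beta\,\E{\tilde c(S(\pi)\setminus A')}.
\]
\end{claim}
\begin{proof}
Whenever $\pi$ opens a box outside $Z$, give it as parent a working in-neighbour that $\pi$ opened earlier. Deleting $A'$ from the resulting forest leaves subtrees. The root $w$ of such a subtree lies in $Z$ or has a working parent in $A'\setminus A$, so it is exhausted in $(A',y')$. Let $S_w$ be the subtree with root $w$, or the empty set if there is none.

Condition on everything the procedure has observed. The outcomes outside $A'$ are still independent, with their original distributions. At the moment $\pi$ opens a box, it is already determined whether that box belongs to $S_w$. So $S_w$ and its outcomes can be generated by a search from $\{w\}$ avoiding $A'$. This search simulates $\pi$, uses the known outcomes on $A'$, opens the boxes of $S_w$, and draws all other outcomes privately. The conditional expectation of $(X(S_w)-y')_+$ is therefore at most that of $\beta\tilde c(S_w)$. Finally, all rewards in $A'\setminus A$ are at most $y'$, so
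\[
\textstyle (X(S(\pi))-y)_+\le(y'-y)+\sum_w(X(S_w)-y')_+ .
\]
Taking expectations proves the claim.
\end{proof}

\begin{claim}\label{cl:dead}
If $\textsc{Try}(v)$ rejects, then $v$ is exhausted in the current state.
\end{claim}
\begin{proof}
This is immediate if $c_v>1$. Otherwise we use induction on the height, and consider what $\textsc{Run}(v)$ would have done. It calls \textsc{Try} on every out-neighbour of every working box that it opens. Those that remain unopened were rejected, and are exhausted by induction. So Claim~\ref{cl:compare} applies with $Z=\{v\}$. It suffices to consider a deterministic search $\pi$ that opens $v$. Since $v\in A'$,
\[
\E{(X(S(\pi))-y)_+}\le G(v,A,y)-\beta\tilde c_v+\beta\,\E{\tilde c(S(\pi))},
\]
and Claim~\ref{cl:slack} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}(a)]
Let $G$ be the expected reward of \textsc{Main}. Since $\mu_v\le1/2$, its expected cost is at most $G/2+n\eta$. By Claim~\ref{cl:dead}, we can apply Claim~\ref{cl:compare} to \textsc{Main}, with $Z$ the set of sources. For every strategy $\pi$, this gives
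$\E{X(S(\pi))}\le G+\beta\,\E{c(S(\pi))}+\beta n(n+1)\eta$.
The expected utility of \textsc{Main} is thus at least
\[
G/\beta-n\eta\ \ge\ \tfrac1{2d}\,\E{X(S(\pi))}-\E{c(S(\pi))}-\varepsilon/2 .
\]
Adding the loss from inaccurate samples gives the theorem.
\end{proof}

\section{Hardness Results}\label{sec:hard}

We first show that gaps between easy and hard networks multiply. We then construct a PSPACE-hard constant gap and deduce Theorem~\ref{thm:pandora}. The last subsection treats constant depth.

\subsection{Substituting a Network for a Box}

Let $v$ be a reliable box of a network $G$, and let $H$ be another network. We form $G[v\leftarrow H]$ by replacing $v$ with an independent copy of $H$. Arcs that entered $v$ now enter the root of $H$, and arcs that left $v$ now leave the target of $H$. The result is again a network. Write $G[v\leftarrow x]$ for $G$ with the cost of $v$ changed to the number $x$.

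\begin{lemma}\label{lem:subst}
If $H$ is $a$-easy and $G[v\leftarrow a]$ is $a'$-easy, then $G[v\leftarrow H]$ is $a'$-easy. If $H$ is $b$-hard and $G[v\leftarrow b]$ is $b'$-hard, then $G[v\leftarrow H]$ is $b'$-hard.
\end{lemma}
\begin{proof}
For the first statement, follow the strategy for $G[v\leftarrow a]$, but run the strategy for $H$ to completion in place of opening $v$. This step always reaches the target of $H$, at expected cost at most $a$. The target of $H$ is then the last box opened, and its ancestors include all the boxes that were ancestors of $v$. So the combined strategy is depth-first.

For the second statement, let $\pi$ be any strategy for $G[v\leftarrow H]$, and let $p$ be the probability that it opens the target of $H$. By drawing the outcomes outside $H$ privately, we can view $\pi$ as a strategy for $H$ alone. Its expected cost inside $H$ is therefore at least $bp$.

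Now define a strategy $\pi'$ for $G[v\leftarrow b]$. It simulates $\pi$, drawing the outcomes \emph{inside} $H$ privately, and opens $v$ at the moment when $\pi$ opens the target of $H$. This is legal, since $\pi$ entered $H$ through its root. The two strategies have the same success probability, and the same expected cost outside $H$ and $v$. At $v$, the strategy $\pi'$ pays $bp$ in expectation. Hence
\[
\E{\cost(\pi)}\ge\E{\cost(\pi')}\ge b'\cdot\Prob{\pi\text{ succeeds}}.\qedhere
\]
\end{proof}

Define $G^1=G$. To obtain $G^{h+1}$, take $G$ and replace each box $v$ of positive cost by a copy of $G^h$ with all costs multiplied by $c_v$.

\begin{corr}\label{cor:power}
If $G$ is $1$-easy, then so is $G^h$. If $G$ is $\gamma$-hard, then $G^h$ is $\gamma^h$-hard.
\end{corr}
\begin{proof}
Use induction on $h$, applying Lemma~\ref{lem:subst} to one box at a time. In the hard case, the copy replacing $v$ is $\gamma^hc_v$-hard, and $G$ with all costs multiplied by $\gamma^h$ is $\gamma^{h+1}$-hard. The easy case is the same with $1$ in place of $\gamma$.
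\end{proof}

\subsection{A Constant Gap}

A \emph{stochastic formula} is a CNF formula $\varphi$ on variables $x_1,\dots,x_\nu$, each designated as a \emph{decision} variable or a \emph{chance} variable. The variables are set in order. A player sets each decision variable knowing the earlier values, and the chance variables are independent fair bits. Let $\val(\varphi)$ be the largest expected fraction of satisfied clauses that the player can obtain.

\begin{fact}[Condon, Feigenbaum, Lund and Shor~\cite{cfls}]\label{fact:ssat}
There are constants $w\ge1$ and $\xi\in(0,1)$ for which the following problem is PSPACE-hard under polynomial-time many-one reductions. Given a stochastic formula $\varphi$ with at most $w$ literals per clause and a rational $a\in[0,1]$, distinguish $\val(\varphi)\ge a$ from $\val(\varphi)\le a-\xi$.
\end{fact}

This is the gap form of their theorem that PSPACE has debates against a random player, checked with logarithmically many coins and constantly many queries. One writes a clause for each rejecting view of the verifier.

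\begin{lemma}\label{lem:base}
There is a constant $\gamma\in(1,2)$ and a polynomial-time map from $(\varphi,a)$ to a network with costs at most $1$, which is $1$-easy if $\val(\varphi)\ge a$ and $\gamma$-hard if $\val(\varphi)\le a-\xi$.
\end{lemma}
\begin{proof}
Let $\varphi$ have $k$ clauses, none of them empty, and let $o_i$ be the number of clauses in which $x_i$ or $\neg x_i$ appears. Put
\[
\delta=\frac{\xi}{5w},\qquad q=\frac\delta k,\qquad \kappa_i=2qo_i,\qquad\text{so that}\quad\sum_i\kappa_i\le2w\delta\le\tfrac25 .
\]
We describe the network before its costs are rescaled. Boxes are reliable unless stated otherwise.
\begin{itemize}
\item The root costs $2$, a \emph{fallback} box $f$ costs $1$, and the target costs $0$.
\item Level $i$ consists of two \emph{literal boxes} $x_i$ and $\neg x_i$. For a decision variable, both cost $\kappa_i$. For a chance variable, $\neg x_i$ costs $\kappa_i$, while $x_i$ costs $0$ and works with probability $1/2$.
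\item Each clause has a \emph{clause box}, which costs $0$ and works with probability $q$.
\end{itemize}
The root points to both boxes of level $1$, each box of level $i$ points to both boxes of level $i+1$, and both boxes of level $\nu$ point to $f$. Each literal box also points to the clauses that contain it. The clause boxes and $f$ point to the target.

We regard a chance variable $x_i$ as true exactly when its box works. For an assignment $\sigma$, let $\sat(\sigma)$ be the number of clauses it satisfies, and let $c(\sigma)$ be the total cost of its true literals. However the player chooses the decision variables,
\[
\E{c(\sigma)}=\bar\kappa:=\sum_{i\text{ decision}}\kappa_i+\frac12\sum_{i\text{ chance}}\kappa_i .
\]
Set $Y=3+\bar\kappa-\delta a+\delta^2/2$, and note that $2\le Y\le4$.

\medskip\noindent\textbf{Case I:} $\val(\varphi)\ge a$. Open the root and go through the levels in order. At a decision level, open the literal chosen by an optimal player. At a chance level, open $x_i$, and open $\neg x_i$ if $x_i$ fails. After each working literal, open its unopened clause boxes one at a time, and open the target as soon as one of them works. If this never happens, finish through $f$.

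This strategy is depth-first and always succeeds. Let $\sigma$ be the assignment that the player would produce by completing the game. The strategy pays at most $c(\sigma)$ for literals, and it pays for $f$ with probability
\[
\E{(1-q)^{\sat(\sigma)}}\le1-q\,\E{\sat(\sigma)}+\delta^2/2\le1-\delta a+\delta^2/2 .
\]
So the network is $Y$-easy.

\medskip\noindent\textbf{Case II:} $\val(\varphi)\le a-\xi$. We first consider a deterministic strategy that always succeeds. Fix the chance variables, and consider the \emph{unlucky run}, in which all clause boxes fail. Let $W$ be the set of working literal boxes opened in this run, and let $J\le k$ be the number of clause boxes opened. The unlucky run must open $f$, so $W$ meets every level. The actual run coincides with the unlucky run with probability $(1-q)^J\ge1-qJ$, and the root is always paid for. Taking expectations over the chance variables,
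\begin{equation}\label{eq:unlucky}
\E{\cost}\ge2+\E{(1-qJ)(1+c(W))}\ge3+\E{(1-\delta)c(W)-qJ}.
\end{equation}

Extend the chance variables to an assignment $\sigma$ by taking, at each decision level, the first literal opened there in the unlucky run. No box of a later level can have been opened at that time. Thus $\sigma$ is produced by a legal player, and $\E{\sat(\sigma)}\le(a-\xi)k$.

Every true literal of positive cost belongs to $W$. For decision levels this is the definition of $\sigma$. At a chance level where $x_i$ fails, $\neg x_i$ is the only working box. Let $I$ be the set of levels at which $W$ contains a false literal. Such a literal costs $\kappa_i$, because a false literal of the form $x_i$ at a chance level does not work. Therefore
\[
c(W)=c(\sigma)+\sum_{i\in I}\kappa_i,\qquad J\le\sat(\sigma)+\sum_{i\in I}o_i .
\]
Since $(1-\delta)\kappa_i\ge qo_i$, the levels in $I$ only increase the right side of~\eqref{eq:unlucky}. Using $\bar\kappa\le2w\delta$, we obtain
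\[
\E{\cost}\ge3+(1-\delta)\bar\kappa-\delta(a-\xi)\ge Y+\delta\xi-2w\delta^2-\delta^2/2\ge Y+\delta\xi/2=:Y' .
\]

Now take any deterministic strategy that opens the root, but may give up. Whenever it gives up, we can finish along the reliable path $\neg x_1,\dots,\neg x_\nu,f$ at an extra cost of at most $2\le Y'$. Applying the previous bound to the completed strategy gives
\[
Y'\le\E{\cost}+Y'\cdot\Prob{\text{no success}},
\]
which says that $\E{\cost}\ge Y'\cdot\Prob{\text{success}}$. This is also true of the strategy that opens nothing. So the network is $Y'$-hard.

\medskip
Dividing all costs by $Y$ proves the lemma, with $\gamma=1+\delta\xi/8$.
\end{proof}

\subsection{Hardness of Approximation}\label{sec:params}

Fix a language in PSPACE and an input of length $m$. Let $G$ be the network given by Fact~\ref{fact:ssat} and Lemma~\ref{lem:base}. For $h\ge1$, the network $G^h$ can be built in time $m^{O(h)}$ and has costs at most $1$. It has at least $2^h$ boxes, because $G$ has at least two boxes of positive cost. By Corollary~\ref{cor:power}, it is $1$-easy on positive inputs and $g$-hard on negative inputs, where $g=\gamma^h$.

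We choose $h$ according to the three regimes of Theorem~\ref{thm:pandora}. The choices are valid for any instance with $n$ boxes or vertices, where $2^h\le n\le m^{O(h)}$.
\begin{enumerate}
\item[(i)] For constant $\alpha$, let $h$ be a large constant.
\item[(ii)] Let $h=\lceil(\log m)^{2/\varepsilon}\rceil$. Then $\log n=O(h\log m)$, so $(\log n)^{1-\varepsilon}=o(h)$. Time quasi-polynomial in $m^{O(h)}$ is quasi-polynomial in $m$.
\item[(iii)] Let $h=\lceil m^{\theta'}\rceil$ for a small constant $\theta'>0$. Then $\log\log n=\Omega(\log m)$, so $\log\alpha=o(h)$. For any $\theta>0$, a small enough $\theta'$ makes a given quasi-polynomial running time at most $2^{m^\theta}$.
\end{enumerate}
In each case, for large $m$,
\begin{equation}\label{eq:gap}
\alpha\le g/100 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pandora}]
Place a deterministic reward $g$ in the target of $G^h$. On a negative input, every strategy has expected utility at most $0$, by the definition of a $g$-hard network. On a positive input, some strategy collects $g$ at expected cost at most $1$. A $(1/\alpha)$-approximate algorithm then has expected utility at least $g/\alpha-1\ge1$, by~\eqref{eq:gap}. The utility of any run lies in $[-n,n]$. Averaging polynomially many simulated runs therefore decides the language with bounded error.
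\end{proof}

\subsection{Hardness at Constant Depth}

To match Theorem~\ref{thm:depth}(a), we increase the gap by a constant while adding only a constant to the depth. We use the following form of Feige's theorem on maximum coverage.

\begin{fact}[Feige~\cite{feige}; Feige, Lov\'asz and Tetali~\cite{flt}]\label{fact:cover}
For every constant $\eta>0$ it is NP-hard, given a set system on a universe $U$ and an integer $k$, to distinguish the following cases. In the positive case, $k$ sets cover $U$. In the negative case, for every $j\le2k$, any $j$ sets cover at most a fraction $1-e^{-j/k}+\eta$ of $U$.\footnote{The bound is usually written with $(1-1/k)^j$ in place of $e^{-j/k}$. The difference is $O(1/k)$, and instances with bounded $k$ can be solved by enumeration. We may assume that every element lies in some set.}
\end{fact}

\begin{lemma}\label{lem:step}
Let $g\ge1$ be a rational constant, and take an instance of Fact~\ref{fact:cover} with $\eta\le1/(10g(g+1))$. Let $H$ be a network that is $1$-easy in the positive case and $g$-hard in the negative case. In polynomial time we can build a network that is $1$-easy in the positive case and $(g+\frac15)$-hard in the negative case, and whose depth exceeds that of $H$ by at most $4$.
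\end{lemma}
\begin{proof}
Put
\[
g'=g+\tfrac15,\qquad\tau=\frac{3}{5g},\qquad\delta=\frac1{75g},\qquad u=\frac{\delta(1-\delta)^2}{k(1+\tau)} .
\]
An \emph{attempt} consists of a reliable entry box of cost $\tau ku$, a reliable box for each set, and a box for each element. An element box costs $0$ and works with probability $\delta/|U|$. The entry box points to the sets, and each set points to its elements.

The network has a reliable root and a reliable target, both of cost $0$. Between them we place, in parallel, a reliable fallback box of cost $g'$ and $M$ independent attempts. The root points to the entry boxes, and the element boxes point to the target. The constant $M$ is chosen so that $(1-\delta/2)^Mg'\le\delta$. Finally, we replace every set box by a copy of $H$ with costs multiplied by $u$. By Lemma~\ref{lem:subst}, we may analyse the network as if each set box had cost $u$ in the positive case, and cost $gu$ in the negative case.

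In the positive case, go through the attempts one at a time, searching the $k$ covering sets depth-first in each. Use the fallback if all attempts fail. An attempt costs at most $uk(1+\tau)$, and succeeds with probability at least $\delta(1-\delta)\ge\delta/2$. The expected cost is at most
\[
\frac{uk(1+\tau)}{\delta(1-\delta)}+(1-\delta/2)^Mg'\le(1-\delta)+\delta=1 .
\]

In the negative case, consider a deterministic strategy for a single attempt, which opens the entry box. Suppose that, when all elements fail, it opens $zk$ sets that cover a fraction $x$ of $U$. It finds a working element with probability at most $\delta x$, and its expected cost is at least $(1-\delta)uk(\tau+gz)$. We claim that
\begin{equation}\label{eq:cover}
\tau+gz\ge(g+1)x .
\end{equation}
For $z>2$ this is clear. For $z\le2$ we have $x\le1-e^{-z}+\eta$. The maximum of $(g+1)(1-e^{-z})-gz$ over $z\ge0$ is $1-g\ln(1+1/g)\le1/(2g)$, and $(g+1)\eta\le1/(10g)$. These two bounds sum to $\tau$, which proves~\eqref{eq:cover}.

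The expected cost in the attempt is therefore at least the probability of finding a working element there, multiplied by
\[
\frac{(1-\delta)uk(g+1)}{\delta}=(1-\delta)^3\,\frac{g+1}{1+\tau}\ge(1-3\delta)\left(g+\tfrac14\right)\ge g' .
\]
Any strategy for the whole network induces a strategy on each attempt, by drawing the other outcomes privately. To succeed, it must find a working element in some attempt or pay $g'$ for the fallback. Summing over these possibilities shows that the network is $g'$-hard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}(b)]
A single reliable box of cost $1$ is both $1$-easy and $1$-hard. Starting from it, apply Lemma~\ref{lem:step} $\lfloor(d-1)/4\rfloor$ times, with one instance of Fact~\ref{fact:cover} and a small enough constant $\eta$. We obtain a network of polynomial size, constant maximum cost and depth at most $d$. It is either $1$-easy or $g$-hard, where $g\ge(d+16)/20$ is a constant.

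Place the reward $g$ in its target. In the negative case, every strategy has expected utility at most $0$. In the positive case, a $(20/d)$-approximate algorithm has expected utility at least $20g/d-1\ge16/d$. Simulation distinguishes the two cases. After scaling the reward to $1$, it still does so in the presence of an additive loss of $8/(dg)$.
\end{proof}

\section{The Canadian Traveller Problem}\label{sec:ctp}

A traveller differs from a searcher in two ways: it pays for retracing its steps, and it can follow edges in either direction. Depth-first strategies take care of the first difference. For the second, we replace every arc by many possible crossings, very few of which are open. The open ones are visible from the tail of the arc, but from its head they must be looked for one at a time.

\begin{lemma}\label{lem:ctp}
From a network with $n$ boxes and costs at most $1$, we can build in polynomial time an undirected CTP instance with between $n$ and $O(n^5)$ vertices, such that the following hold.
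\begin{enumerate}
\item If the network is $1$-easy, some traveller always arrives and has expected length at most $6$.
\item If the network is $g$-hard, every traveller, including one who may stop before arriving, satisfies $\E{\text{length}}\ge g\cdot\Prob{\text{arrival}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each box $v$, create a path $v^-,v^0,v^+$. The edge $v^-v^0$ has length $c_v$ and is always open. The edge $v^0v^+$ has length $0$, and is open with the probability that $v$ works.

For each arc $(u,v)$, create $n^3$ \emph{middle vertices}. Each of them is joined to $u^+$ by an edge of length $0$ that is open with probability $1/n^2$, and to $v^-$ by an always open \emph{short edge} of length $1/n$. Also add an always open \emph{long edge} $u^+v^-$ of length $n$. The traveller starts at $s^-$, and the destination is $t^+$. The reliable path of the network, together with the long edges, gives an always open route.

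\medskip\noindent\textbf{Easy networks.}
The traveller follows the depth-first strategy. To open $v$ with parent $u$, it retreats along the tree to $u^+$ and crosses to $v^-$. It uses a middle vertex if it sees an open edge to one, and the long edge otherwise. It then walks to $v^0$, where it sees whether $v$ works, and continues to $v^+$ if so.

One crossing has expected length at most $1/n+n(1-1/n^2)^{n^3}\le1/n+ne^{-n}\le2/n$. The tree has fewer than $n$ arcs, and the choice of these arcs is independent of the edges to middle vertices. Since the strategy is depth-first, each edge is crossed at most twice. The expected length is at most $2(1+2)=6$.

\medskip\noindent\textbf{Hard networks.}
Fix any traveller. Say that it \emph{escapes} at the first time when
\begin{enumerate}
\item[(E1)] it crosses a long edge, or
\item[(E2)] it reaches a middle vertex of an arc $(u,v)$ while $u^+$ is unvisited, and finds the edge to $u^+$ open.
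\end{enumerate}
Before an escape, the first visit to a vertex $v^+$ must come from $v^0$. Consequently, the first visit to $v^0$ comes from $v^-$. For $v\ne s$, the first visit to $v^-$ comes through a middle vertex from some $u^+$, where $(u,v)$ is an arc.

We define a strategy for the network by simulating the traveller, drawing the states of the edges to middle vertices privately. When the traveller first reaches $v^0$, we open box $v$, and declare the edge $v^0v^+$ open exactly if $v$ works. By the previous paragraph, this is the first time that the traveller sees this edge, and opening $v$ is legal. If the traveller escapes, we end the simulation and open the remaining boxes of a reliable $s$--$t$ path, at cost at most $n$. This strategy succeeds whenever the traveller arrives.

It remains to compare the costs. The boxes opened during the simulation are paid for by the edges $v^-v^0$ that the traveller crosses. Finishing after (E1) is paid for by the long edge. For (E2), let $Q$ be the number of first visits to middle vertices of arcs $(u,v)$ with $u^+$ unvisited, up to and including the escape. Each such visit uses a short edge. It also reveals an edge that has never been seen before, which is open with probability $1/n^2$. Hence
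\[
n\cdot\Prob{\text{escape by (E2)}}\le n\cdot\E{Q}/n^2=\E{Q}/n ,
\]
which is at most the expected length walked on short edges. The three charges use disjoint sets of edges. Therefore
\[
\E{\text{length}}\ge\E{\cost}\ge g\cdot\Prob{\text{success}}\ge g\cdot\Prob{\text{arrival}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ctp}]
Apply Lemma~\ref{lem:ctp} to the network $G^h$ of Section~\ref{sec:params}. The optimal expected length is at most $6$ on positive inputs, and at least $g=\gamma^h$ on negative inputs. For constant $h$ the reduction is deterministic and runs in polynomial time, which proves the first statement.

Now suppose that an algorithm achieves ratio $\alpha$, and choose $h$ so that~\eqref{eq:gap} holds. Simulate the algorithm once on sampled edge states, and accept if it arrives after walking at most $g/4$. On a positive input its expected length is at most $6\alpha\le0.06\,g$, so by Markov's inequality we accept with probability at least $3/4$. On a negative input, stop the traveller just before its length would exceed $g/4$. Lemma~\ref{lem:ctp} shows that this traveller arrives with probability at most $1/4$. We thus decide the language with bounded error, within the time bounds of (i)--(iii).
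\end{proof}

\section{Conclusion and Further Directions}

Once a step can fail and different lines of search can merge, the quality of efficient search is governed by depth. At constant depth $d$ the best factor is $\Theta(1/d)$. At unbounded depth the problem is almost polynomially hard to approximate, and the same is true of the Canadian Traveller Problem.

Our results leave a gap between $n^{o(1/\log\log n)}$ and $O(n)$. Each round of substitution multiplies the size of the instance by a polynomial but the gap by only a constant, so proving hardness within a fixed power of $n$ seems to need a further idea. In the other direction, Algorithm~\ref{alg:main} runs in polynomial time only at constant depth, and we do not know whether a factor polynomial in the depth can always be achieved efficiently. Finally, our instances are far from planar, and the approximability of the CTP on planar road maps remains open.

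\end{document}
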